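\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\title[Convex sets and arithmetic Kakeya]{Sumsets of convex sets and the arithmetic Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H os and Hegyv\'ari conjectured that $|A\pm A|\geq |A|^{2-o(1)}$ for every convex set $A$. We show that this follows from the arithmetic Kakeya conjecture of Katz and Tao, and that it also follows from Montgomery's conjecture on Dirichlet polynomials. Both implications come from one unconditional inequality, which bounds the sumset of any two convex sets in terms of the overlap of arithmetic progressions with distinct differences.
\end{abstract}

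\maketitle

\section{Introduction}

\noindent The \emph{gaps} of a finite set $A=\{a_1<\dots<a_p\}$ of real numbers are its consecutive differences $d_i=a_{i+1}-a_i$. The set is \emph{convex} if its gaps strictly increase, and \emph{concave} if they strictly decrease. Erd\H os asked how small $A+A$ can be when $A$ is convex. The conjectured answer, credited to Erd\H os and Hegyv\'ari \cite{He} (see \cite{CDW}), is that for every $\eps>0$
\begin{equation}\label{EH}
\min\{|A+A|,\,|A-A|\}\gg_\eps |A|^{2-\eps}.
\end{equation}

Hegyv\'ari proved the first superlinear bound. Elekes, Nathanson and Ruzsa \cite{ENR} showed that $|A+B|\gg|A||B|^{1/2}$ for convex $A$ and arbitrary $B$. Solymosi \cite{So} (see also \cite{RSSS}) gave a short proof of this which looks only at pairs of consecutive elements and needs only that the gaps are distinct. Distinct gaps are not enough for \eqref{EH}, as Ruzsa and Solymosi \cite{RS} showed. For convex sets Schoen and Shkredov \cite{SS} passed the exponent $3/2$. The best bounds in the literature, due to Cushman, Demeter and Wu \cite{CDW}, have exponent $8/5$ for $A+A$ and $5/3$ for $A-A$.

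The disproof of the sum-product conjecture over the reals \cite{BSSZ} gives some reason to doubt \eqref{EH}, and to our knowledge \eqref{EH} has not been derived from any other standard conjecture. Here we derive it from each of two. The method is to replace Solymosi's pairs by blocks of $k$ consecutive elements.

All random variables below take finitely many values, and $H$ denotes Shannon entropy. Put
\[
\Delta_k(N)=\sup\Bigl(H(D)-\frac1k\sum_{u=0}^{k-1}H(P+uD)\Bigr),
\]
where the supremum is over pairs $(P,D)$ of integer random variables such that $D$ takes at most $N$ values. Informally, $e^{\Delta_k(N)}$ is the largest number of times that $N$ progressions of length $k$ with distinct differences can cover their typical point. Clearly $\Delta_k(N)$ is nonnegative and nondecreasing in $N$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $A$ and $B$ be nonempty finite sets of real numbers, each convex or concave, and put $n=\max\{|A|,|B|\}$ and $N=\min\{|A|,|B|\}$. Then for every integer $k\geq2$
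\[
|A+B|\geq |A||B|\exp\bigl(-\Delta_k(N)-C\log k-C\sqrt{\log n}\,\bigr).
\]
\end{theorem}

Since $H(D)\leq H(P)+H(P+D)$, we have $\Delta_2(N)\leq\frac12\log N$. The case $k=2$ therefore gives the exponent of \cite{ENR,So}.

Write $SD(\alpha)$ for the statement that there are rationals $\lambda_1,\dots,\lambda_m\neq-1$ such that
\[
H(X-Y)\leq\alpha\max_j H(X+\lambda_jY)
\]
for all integer random variables $X,Y$. The \emph{arithmetic Kakeya conjecture} of Katz and Tao asserts $SD(\alpha)$ for every $\alpha>1$. Green and Ruzsa \cite{GR} give several equivalent forms of it.

\begin{theorem}\label{AK}
Let $\alpha\geq1$ and suppose that $SD(\alpha)$ holds. Then, in the notation of Theorem \ref{main},
\[
|A+B|\gg_{\alpha,\eps}n^{1-\eps}N^{1/\alpha}
\]
for every $\eps>0$. In particular, the arithmetic Kakeya conjecture implies \eqref{EH}.
\end{theorem}

\emph{Montgomery's conjecture} \cite[Chapter 7]{Mo} (see also \cite[Section 3]{Gu}) asserts that for $1\leq\nu\leq2$, $\eps>0$, $R,T\geq1$ and complex numbers $|c_m|\leq1$,
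\begin{equation}\label{Mont}
\int_0^T\Bigl|\sum_{m\leq R}c_m m^{it}\Bigr|^{2\nu}dt\ll_{\nu,\eps}(T+R^\nu)R^{\nu+\eps}.
\end{equation}

\begin{theorem}\label{MC}
Montgomery's conjecture implies that, in the notation of Theorem \ref{main}, $|A+B|\gg_\eps n^{1-\eps}N$ for every $\eps>0$. In particular, it implies \eqref{EH}.
\end{theorem}

Thus a counterexample to \eqref{EH} would refute both conjectures. We do not prove \eqref{EH} unconditionally. Katz and Tao \cite{KT} established $SD(\alpha)$ for all $\alpha>1.67513\dots$ (see \cite{GR} for the entropy form), so Theorem \ref{AK} gives unconditionally
\[
|A+B|\gg_\eps n^{1-\eps}N^{0.5969}.
\]
For two convex sets this improves on \cite{ENR} whenever $N$ is at least a fixed power of $n$, but for $B=\pm A$ it is weaker than \cite{CDW}.

\medskip

The idea of the proof is easiest to see when $B=A$, the gaps are about $n$, and the second differences $d_{i+1}-d_i$ are about $1$. Then $k$ consecutive elements of a translate $A+b$ lie within $O(k^2)$ of a progression. Different translates pass through a given short interval with different gaps. After rounding, each such interval of $A+A$ contains progressions with about $n$ distinct differences, which is an arithmetic Kakeya configuration. Short pieces of convex sequences were treated as progressions, on the Fourier side, by Bourgain \cite{B1} and by Fu, Guth and Maldague \cite{FGM}. The rounding resembles Bourgain's slicing of Besicovitch sets \cite{B2}.

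The difficulty is that the second differences of a general convex set may have $n$ different orders of magnitude, so that no single rounding works. In Section 2 we turn this to our advantage. We attach to the elements of $B$ a random label which can almost be read off from $a+b$, and we show that many orders of magnitude force nearby elements to have different labels. Fixing the label then thins $B$ at almost no cost, until one rounding does work. Section 3 proves Theorem \ref{main}, and Section 4 deduces Theorems \ref{AK} and \ref{MC}.

\section{Orders of magnitude of second differences}

We write $I(\cdot\,;\cdot)$ for mutual information, and use the chain rule, the data processing inequality and Fano's inequality. If $X$ and $S$ are independent, then $I(X;X+S)=H(X+S)-H(S)$. This quantity does not increase when a further independent summand is added to $S$, an observation of Kaimanovich and Vershik \cite{KV}.

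The label of $Y$ will be $Y+S$, where $S$ is the noise supplied by the first lemma.

\begin{lemma}\label{label}
Let $X,Y$ be independent real random variables and let $r\geq1$ be an integer. There is an integer $1\leq t<2^r$ such that, if $S$ is a sum of $t$ independent copies of $X+Y$ and is independent of $(X,Y)$, then
\[
I(Y;Y+S\mid X+Y)\leq H(X+Y)/r.
\]
\end{lemma}

\begin{proof}
Put $Z=X+Y$. Let $S_t$ be a sum of $t$ independent copies of $Z$, independent of $(X,Y)$, and put $\gamma_t=H(S_{t+1})-H(S_t)$. Then $\gamma_t\geq0$ and $\gamma_0=H(Z)$.

Fix $t\geq1$. Let $S,S'$ be copies of $S_t$ with $X,Y,S,S'$ independent, and put $U=Y+S$ and $V=X+S'$. Removing summands from the noise gives
\begin{align*}
I(Y;U)&\leq I(Y;Y+S_{t-1})=H(Y+S_{t-1})-H(S_{t-1}),\\
I(X;V)&\leq I(X;X+Y+S_{t-1})=H(S_t)-H(Y+S_{t-1}).
\end{align*}
The pairs $(Y,U)$ and $(X,V)$ are independent, so $I(X,Y;U,V)\leq\gamma_{t-1}$. On the other hand $I(Z;U,V)\geq I(Z;U+V)=\gamma_{2t}$. As $Z$ is a function of $(X,Y)$,
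\[
I(Y;U\mid Z)\leq I(X,Y;U,V\mid Z)=I(X,Y;U,V)-I(Z;U,V)\leq\gamma_{t-1}-\gamma_{2t}.
\]
Summed over $t=2^i-1$ for $1\leq i\leq r$, the right side telescopes to at most $\gamma_0$. One of these $r$ values of $t$ is therefore as required.
\end{proof}

Let $B=\{b_1<\dots<b_q\}$ be convex or concave, with gaps $e_j=b_{j+1}-b_j$. A \emph{stretch} is an interval $\{x,\dots,y\}$ of indices in $\{1,\dots,q-1\}$, and its \emph{variation} is $|e_y-e_x|$.

Fix positive integers $k,h$ and a finite nonempty set $\Sigma\subset\mathbb R$. Call a pair $(j,s)\in\{1,\dots,q\}\times\Sigma$ \emph{ambiguous} if
\begin{equation}\label{amb}
b_j+s=b_{j'}+s'\quad\text{for some $s'\in\Sigma$ and $j'\equiv j\!\!\pmod{2k}$ with $j<j'\leq j+h$.}
\end{equation}
The next lemma finds, from many ambiguous pairs, a large part of $B$ on which a single order of magnitude prevails.

\begin{lemma}\label{scales}
Let $0<\beta\leq1$ and suppose that $\ell=\lceil4h/\beta\rceil\leq q$. If at least $\beta q|\Sigma|$ pairs are ambiguous, then there are $\omega>0$ and a family of pairwise disjoint stretches such that each has between $2k$ and $2\ell$ indices, each has variation in $[\omega,2\omega)$, and together they have
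\[
\gg\frac{\beta q}{\log|\Sigma|\,\log q}
\]
indices.
\end{lemma}

\begin{proof}
Note that $|\Sigma|\geq2$, since $s'\neq s$ in \eqref{amb}. From each ambiguous pair $(j,s)$ draw an arrow to the pair $(j',s')$ in \eqref{amb} with $j'$ least. Different arrows have different heads, because $j$ is the greatest index below $j'$, and congruent to it modulo $2k$, for which $b_{j'}+s'-b_j\in\Sigma$.

Sort the arrows into groups according to the triple $(s,\,j'-j,\,\lceil j/\ell\rceil)$. The number of groups is at most $|\Sigma|h\lceil q/\ell\rceil\leq\beta q|\Sigma|/2$. Hence we can form at least $\beta q|\Sigma|/4$ disjoint couples of arrows, each couple within one group. A couple has the form
\[
(j,s)\to(j+v,s_1),\qquad(l,s)\to(l+v,s_2),
\]
where $0<l-j<\ell$ and $2k\leq v\leq h$. Associate with it the stretch $\{j,\dots,l+v-1\}$, which has between $2k$ and $2\ell$ indices. Let $\Omega$ be the variation of this stretch. We have
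\[
s_1-s_2=(b_{l+v}-b_l)-(b_{j+v}-b_j)=\sum_{w=0}^{v-1}(e_{l+w}-e_{j+w}).
\]
The terms on the right have the same sign, and each has absolute value at most $\Omega$. The real intervals $[j+w,l+w]$ together cover $[j,l+v-1]$. Therefore
\begin{equation}\label{Om}
0<\Omega\leq|s_1-s_2|\leq q\,\Omega.
\end{equation}

For $s\in\Sigma$ and $\kappa\in\mathbb Z$, let $m(s,\kappa)$ be the number of points of $\Sigma$ at distance less than $2^\kappa$ from $s$. Say that $\kappa$ is \emph{doubling at $s$} if $m(s,\kappa+2)\geq2m(s,\kappa-1)$. Since $m(s,\kappa)$ is nondecreasing in $\kappa$ and lies between $1$ and $|\Sigma|$, at most $3\log_2|\Sigma|$ integers are doubling at any one $s$.

Given a couple, choose $\kappa$ with $2^\kappa\leq|s_1-s_2|<2^{\kappa+1}$. The open intervals of radius $2^{\kappa-1}$ about $s_1$ and $s_2$ are disjoint, and both lie within distance $2^{\kappa+2}$ of either centre. So $\kappa$ is doubling at one of the two centres, which we call $s_*$. By \eqref{Om}, once $s_*$ is given there are only $O(\log|\Sigma|\log q)$ possibilities for the power of two $\omega$ with $\omega\leq\Omega<2\omega$. Consequently some $s_*$ and $\omega$ are shared by $\gg\beta q/(\log|\Sigma|\log q)$ couples.

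Each of these couples contains an arrow with head $(j',s_*)$, and $j'-1$ belongs to the stretch of the couple. The heads are distinct, so the indices $j'$ are distinct. The union of the stretches therefore has $\gg\beta q/(\log|\Sigma|\log q)$ indices. Take a minimal subfamily with the same union and order it from left to right. Its odd-numbered members are pairwise disjoint, as are its even-numbered members, and one of these two families covers at least half of the union.
\end{proof}

From now until the end of Section 3, let $n$ exceed a large absolute constant, fix $k\geq2$, and put
\[
r=\lceil\sqrt{\log n}\,\rceil.
\]
Let $B$ be convex or concave with $q$ elements, where $4k\leq q\leq n$. Define $h(B)$ to be the least integer $h$ for which there are $\omega>0$ and pairwise disjoint stretches such that
\begin{itemize}
\item each stretch has between $2k$ and $h$ indices,
\item each stretch has variation in $[\omega,2\omega)$,
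\item the stretches together have at least $4^{-r}q$ indices.
\end{itemize}
The single stretch $\{1,\dots,q-1\}$ shows that $h(B)$ exists and is at most $q$. We now show that labels separate the elements of $B$ at distances below $h(B)$.

\begin{lemma}\label{sep}
Let $\jj$ be uniform on $\{1,\dots,q\}$. Let $S$ be an independent real random variable, each of whose values has probability at least $n^{-3\cdot2^r}$. Then
\[
H\bigl(\jj\mid b_\jj+S,\ \lceil\jj/h(B)\rceil\bigr)=O(r+\log k).
\]
\end{lemma}

\begin{proof}
Put $\beta=1/\log n$ and $h=\lfloor h(B)/(20\log n)\rfloor$. If $h=0$, then the entropy is at most $\log h(B)=O(r)$. Suppose that $h\geq1$. Then $\ell=\lceil4h/\beta\rceil\leq h(B)/4$.

Divide the values of $S$ into $O(2^r\log n)$ classes, so that the probabilities within a class differ by a factor of at most $2$. Let $\Sigma_S$ be the class containing $S$. Thus $H(\Sigma_S)=O(r)$. Every class $\Sigma$ has $\log|\Sigma|\leq3\cdot2^r\log n$. If a class had at least $\beta q|\Sigma|$ ambiguous pairs, Lemma \ref{scales} would give stretches with at most $2\ell<h(B)$ indices each and with
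\[
\gg\frac{q}{2^r\log^3n}
\]
indices in all. For large $n$ this is more than $4^{-r}q$, contrary to the definition of $h(B)$. Given $\Sigma_S=\Sigma$, each value of $(\jj,S)$ has probability at most $2/(q|\Sigma|)$. Hence $(\jj,S)$ is ambiguous with respect to $\Sigma_S$ with probability at most $2/\log n$.

Put $U=b_\jj+S$ and $Q=(\lceil\jj/h\rceil,\ \jj\bmod 2k)$. If $(\jj,S)$ is not ambiguous, then $\jj$ is the largest index $j$ which is consistent with $Q$ and satisfies $U-b_j\in\Sigma_S$. By Fano's inequality,
\[
H(\jj\mid U,Q,\Sigma_S)\leq\log2+\frac{2\log q}{\log n}=O(1).
\]
Finally, $Q$ takes $O(k\log n)$ values once $\lceil\jj/h(B)\rceil$ is known. Together with $H(\Sigma_S)=O(r)$, this proves the lemma.
\end{proof}

\section{Blocks of consecutive elements}

\begin{proof}[Proof of Theorem \ref{main}]
The result is trivial if $N=1$ or if $n$ is bounded, so we exclude these cases. The statement is symmetric in $A$ and $B$. Write $d_i$ and $e_j$ for their gaps.

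\medskip
\noindent\emph{Comparable gaps.}
Let $m$ be a median of the gaps of $A$. By symmetry we may suppose that it is at most a median of the gaps of $B$. Consider the following runs of consecutive elements:
\begin{align*}
A'&=\{a_i:d_i\leq m\},&A''&=\{a_i:d_i\leq m/n\},\\
B'&=\{b_j:e_j\geq m\},&B''&=\{b_j:e_j\geq nm\}.
\end{align*}
Then $|A'|\geq|A|/4$ and $|B'|\geq|B|/4$. The diameter of $A''$ is less than every gap of $B'$, so $|A''+B'|=|A''||B'|$. Likewise $|A'+B''|=|A'||B''|$. We are therefore done if $|A''|\geq|A'|/2$ or $|B''|\geq|B'|/2$.

Otherwise a positive proportion of the gaps of $A$ lie in $(m/n,m]$, and a positive proportion of those of $B$ lie in $[m,nm)$. By the pigeonhole principle we may pass to runs of consecutive elements, losing a factor $O(\log n)$ in each cardinality, so that
\[
g\leq d_i\leq2g,\qquad g'\leq e_j\leq2g'
\]
for some $g,g'>0$ and all $i,j$. We continue to call these runs $A$ and $B$, and we denote their sizes by $p$ and $q$. It suffices to prove that
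\begin{equation}\label{goal}
\log|A+B|\geq\log(pq)-\Delta_k(N)-O(r+\log k).
\end{equation}
This is immediate if $\min\{p,q\}<4k$, because $|A+B|\geq\max\{p,q\}$. Otherwise $h(A)$ and $h(B)$ are defined. Using symmetry again, we may assume that
\begin{equation}\label{wlog}
h(A)\,g\leq h(B)\,g'.
\end{equation}

\medskip
\noindent\emph{Random blocks.}
Take $\omega$ and the stretches of $A$ from the definition of $h(A)$. Let $\mathcal T$ be the set of those $i$ for which $i,\dots,i+k-1$ lie in one of these stretches. Every stretch has at least $2k$ indices, so $|\mathcal T|\geq4^{-r}p/2$. Moreover
\begin{equation}\label{line}
|a_{i+u}-a_i-ud_i|\leq2k\omega\qquad(i\in\mathcal T,\ 0\leq u<k).
\end{equation}

Let $\ii,\jj,\uu$ be independent and uniform on $\mathcal T$, $\{1,\dots,q\}$ and $\{0,\dots,k-1\}$ respectively. Put
\[
X=a_{\ii+\uu},\qquad Y=b_\jj,\qquad Z=X+Y.
\]
Take $S$ from Lemma \ref{label}, independent of $(\ii,\jj,\uu)$, and put $U=Y+S$. Every value of $Z$ has probability at least $n^{-3}$, so Lemma \ref{sep} applies to $S$. Since $H(Z)\leq2\log n$, Lemma \ref{label} gives $I(Y;U\mid Z)\leq2r$. As $X$ is independent of $(Y,U)$, we have
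\[
I(Y;U)=I(Y,Z;U)=I(Z;U)+I(Y;U\mid Z).
\]
It follows that
\begin{equation}\label{s1}
\log|A+B|\geq H(Z)\geq H(Z\mid U)+\log q-H(Y\mid U)-2r.
\end{equation}

Now define a window, a rounded starting point and a rounded difference by
\[
W=\Bigl\lfloor\frac{a_\ii+b_\jj}{g}\Bigr\rfloor,\qquad
P=\Bigl\lfloor\frac{a_\ii+b_\jj}{\omega}\Bigr\rfloor,\qquad
D=\Bigl\lfloor\frac{d_\ii}{\omega}\Bigr\rfloor.
\]
The gaps of $A$ are at least $g$, so $\jj$ and $W$ together determine $\ii$. In particular, given $W$, the variable $D$ takes at most $\min\{p,q\}\leq N$ values.

\medskip
\noindent\emph{Progressions in a window.}
We have $0\leq Z-a_\ii-b_\jj\leq2kg$, so $W$ takes $O(k)$ values once $Z$ is known. Thus
\[
H(Z\mid U)\geq H(W\mid U)+H(Z\mid U,W)-O(\log k).
\]
By \eqref{line} we have $|P+\uu D-Z/\omega|\leq3k$, so $P+\uu D$ also takes $O(k)$ values once $Z$ is known. Since $\uu$ is independent of $(P,D,U,W)$,
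\begin{align*}
H(Z\mid U,W)&\geq H(P+\uu D\mid U,W,\uu)-O(\log k)\\
&=\frac1k\sum_{u=0}^{k-1}H(P+uD\mid U,W)-O(\log k)\\
&\geq H(D\mid U,W)-\Delta_k(N)-O(\log k).
\end{align*}
In the last step we applied the definition of $\Delta_k(N)$ for each value of $(U,W)$. Therefore
\begin{equation}\label{s2}
H(Z\mid U)\geq H(W,D\mid U)-\Delta_k(N)-O(\log k).
\end{equation}

\medskip
\noindent\emph{The difference identifies the block.}
A given value of $D$ is possible in at most two of our stretches. Indeed, if it occurred in three, then by monotonicity the middle one would have variation less than $\omega$. So $D$ confines $a_\ii$ to two intervals of length $2gh(A)$. Hence $D$ and $W$ confine $b_\jj$ to two intervals of length $3gh(A)$, which is at most $3g'h(B)$ by \eqref{wlog}. This leaves at most $8$ values for $\lceil\jj/h(B)\rceil$. By Lemma \ref{sep}, and because $\jj$ and $W$ determine $\ii$,
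\[
H(\ii,\jj\mid U,W,D)=O(r+\log k).
\]
The variables $W$ and $D$ are functions of $(\ii,\jj)$, and $\ii$ is independent of $(\jj,U)$. Consequently
\begin{equation}\label{s3}
H(W,D\mid U)\geq\log|\mathcal T|+H(Y\mid U)-O(r+\log k).
\end{equation}
When \eqref{s1}, \eqref{s2} and \eqref{s3} are combined, the term $H(Y\mid U)$ cancels. Since $\log|\mathcal T|\geq\log p-O(r)$, we obtain \eqref{goal}.
\end{proof}

\section{Overlaps of progressions}

It remains to bound $\Delta_k$ under each of the two hypotheses. The first bound is a change of variables, as in \cite[Section 2]{GR}.

\begin{proof}[Proof of Theorem \ref{AK}]
Let $\lambda_1,\dots,\lambda_m$ be as in $SD(\alpha)$. Choose positive integers $w,w'$ such that all the numbers $u_j=w'+w\lambda_j/(1+\lambda_j)$ are nonnegative integers. Put $k_0=1+\max_ju_j$ and let $k>k_0$.

Let $(P,D)$ be as in the definition of $\Delta_k(N)$, and write $\overline H=\frac1k\sum_{u=0}^{k-1}H(P+uD)$. Let $\vv$ be independent of $(P,D)$ and uniform on $\{0,\dots,k-k_0\}$. Put
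\[
X=P+(\vv+w')D,\qquad Y=X+wD.
\]
Then $H(X-Y)=H(D)$ and $X+\lambda_jY=(1+\lambda_j)\bigl(P+(\vv+u_j)D\bigr)$. Conditioning on $\vv$ gives
\[
H(X+\lambda_jY)\leq\log k+\frac{k}{k-k_0+1}\,\overline H.
\]
So $SD(\alpha)$ yields $\overline H\geq(1-k_0/k)H(D)/\alpha-\log k$. Since $H(D)\leq\log N$,
\[
\Delta_k(N)\leq\Bigl(1-\frac1\alpha+\frac{k_0}{k}\Bigr)\log N+\log k.
\]
Now apply Theorem \ref{main} with a fixed $k>2k_0/\eps$. For \eqref{EH}, take $B=A$ or $B=-A$, the latter being concave, and take $\alpha$ close to $1$.
\end{proof}

The second bound adapts Bourgain's argument that Montgomery's conjecture implies the Kakeya conjecture \cite{B1}. To handle arbitrary sets of differences we use the random reduction of \cite[Proposition 2.1]{GR}. We include the details because we need an entropy version.

\begin{proof}[Proof of Theorem \ref{MC}]
Fix $0<\eta<1$ and let $n$ be large. Put $k=\lceil n^\eta\rceil$ and $\nu=1+\eta/2$. Implied constants may depend on $\eta$. We shall show that
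\begin{equation}\label{Dk}
\Delta_k(n)\leq3\log k+O(\log\log n).
\end{equation}
Theorem \ref{main} then gives $|A+B|\geq|A||B|n^{-(C+3)\eta-o(1)}$, which suffices because $\eta$ is arbitrary.

Let $\mathcal D$ be a set of $M_0\leq n$ integers, and let $x_d$ be an integer for each $d\in\mathcal D$. Let $\mu(y)$ be the number of pairs $(d,u)$ with $d\in\mathcal D$, $0\leq u<k$ and $x_d+ud=y$. We first prove that
\begin{equation}\label{mom}
\sum_y\mu(y)^\nu\ll k^{3\nu-2}M_0.
\end{equation}
Let $c>0$ be a small absolute constant. If $M_0\leq k/c$, then \eqref{mom} follows from $\sum_y\mu(y)=kM_0\ll k^2$. Otherwise put $M=4M_0$ and $L=\lfloor cM/k\rfloor$, so that $M/L\ll k$ and $M>2k$.

Choose $\xi\in[0,1]$ uniformly at random. With $\{\cdot\}$ denoting the fractional part, put
\[
d^*=M+\lfloor M\{\xi d\}\rfloor,\qquad x_d^*=M\{\xi x_d\}.
\]
Two different elements of $\mathcal D$ have the same $d^*$ with probability at most $2/M$. Keep those $d$ whose $d^*$ is shared with no other element, and let $\mu^*$ be defined like $\mu$ but using only these. Each $d$ is kept with probability at least $1/2$. By Jensen's inequality we can therefore fix $\xi$ so that $\sum\mu^*(y)^\nu\geq2^{-\nu}\sum\mu(y)^\nu$.

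Let $f$ be the sum of the indicator functions of the intervals
\[
J_{d,u}=x_d^*+ud^*+[0,2k]\qquad(d\text{ kept},\ 0\leq u<k).
\]
It is supported in $[0,3kM]$. If $x_d+ud=y$, then the number $z=x_d^*+uM+uM\{\xi d\}$ lies in $[0,2kM)$ and is congruent to $M\xi y$ modulo $M$. Also $J_{d,u}\supset[z,z+k]$. For each $y$ there are at most $2k$ possible values of $z$. Using H\"older's inequality and $(s+s')^\nu\geq s^\nu+s'^\nu$ for $s,s'\geq 0$, we get
\begin{equation}\label{flow}
\int f^\nu\geq k\,(2k)^{1-\nu}\sum_y\mu^*(y)^\nu.
\end{equation}

For each kept $d$ define
\[
G_d(t)=\sum_{h=0}^{L-1}(d^*L+h)^{i(t-2\pi Lx_d^*)}.
\]
Suppose that $t=2\pi L(x_d^*+ud^*+s)$ with $0\leq u<k$ and $0\leq s\leq2k$. The phase of the term $h$, relative to that of the term $0$, is
\[
2\pi L(ud^*+s)\log\Bigl(1+\frac{h}{d^*L}\Bigr)=2\pi uh+O(kL/M),
\]
with an absolute implied constant. For small $c$ this gives $|G_d(t)|\geq L/2$. The intervals $J_{d,u}$ with a fixed $d$ are disjoint, so
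\[
\sum_d|G_d(2\pi Lx)|^2\geq L^2f(x)/4\qquad\text{for all real }x.
\]

The sums $G_d$ involve disjoint sets of integers below $R=2ML\leq16n^2$. We may thus apply \eqref{Mont} to $\sum_d\pm G_d$, with $T=6\pi kML$ and $\eps=\eta^2/4$. Here $R^{\nu-1}\ll k$ and $R^\eps\ll k^{\nu-1}$. Average over the signs. By Jensen's inequality the mean of $|\sum\pm G_d|^{2\nu}$ is at least $(\sum|G_d|^2)^\nu$, and so
\[
L^{2\nu+1}\int f^\nu\ll kML\cdot(ML)^\nu k^{\nu-1}.
\]
Hence $\int f^\nu\ll k^{2\nu}M$. Together with \eqref{flow}, this proves \eqref{mom}.

Now let $(P,D)$ be as in the definition of $\Delta_k(n)$. We can realize $P$ as $x_D$, where the family $(x_d)$ is independent of $D$ and $x_d$ has the law of $P$ given $D=d$. Conditioning on this family does not change $H(D)$ and does not increase any $H(P+uD)$. So we may assume that the $x_d$ are constants.

Put the values of $D$ with probability below $n^{-2}$ into one class. Divide the other values into $O(\log n)$ classes, within each of which the probabilities differ by a factor of at most $2$. Conditioning on the class lowers $H(D)$ by $O(\log\log n)$ and does not increase any $H(P+uD)$. The first class has probability at most $1/n$, so it contributes $O(1)$. We may therefore assume that $D$ takes $M_0\leq n$ values, each with probability at most $2/M_0$.

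Let $\uu$ be independent of $D$ and uniform on $\{0,\dots,k-1\}$. The variable $x_D+\uu D$ takes the value $y$ with probability $\pi(y)\leq2\mu(y)/(kM_0)$. By Jensen's inequality and \eqref{mom},
\[
H(x_D+\uu D)\geq-\frac1{\nu-1}\log\sum_y\pi(y)^\nu\geq\log M_0-2\log k-O(1).
\]
Conditioning on $\uu$ costs at most $\log k$, and $H(D)\leq\log M_0$. This proves \eqref{Dk}.
\end{proof}

\section{Remarks}

By Theorem \ref{AK}, a proof of $SD(\alpha)$ with $\alpha<5/3$ would improve the sumset bound of \cite{CDW}, and one with $\alpha<3/2$ would improve the difference set bound. Our argument bounds the entropy of a sum, and it does not give a near-optimal bound for the additive energy of a convex set.

\medskip

We do not know whether \eqref{EH} in turn implies a Kakeya estimate. However, the Kakeya problem cannot be avoided by an argument which uses only the gaps inside blocks of $k$ consecutive elements. Suppose that a set $F\subset\mathbb Z$ contains $x_d+ud$ for all $1\leq d\leq M$ and $|u|<k$. For a very large $L$, let
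\[
A=\Bigl\{Ld+x_d+ud+\frac{u^2}{2k}\Bigr\},\qquad
B=\Bigl\{Ld+ud+\frac{u^2}{2k}\Bigr\},
\]
where $1\leq d\leq M$ and $0\leq u<k$. Each set consists of $M$ blocks of $k$ consecutive elements. If the gaps between blocks are ignored, the remaining gaps strictly increase. The element $(d,u)$ of $A$ and the element $(z-d,v)$ of $B$ have sum
\[
(L+v)z+\frac{u^2+v^2}{2k}+\bigl(x_d+(u-v)d\bigr),
\]
so $|A+B|\leq2k^2M|F|$. A bound $|A+B|\gg_k|A|^{2-\eps_k}$ for all such pairs, with $\eps_k\to0$, would give $|F|\gg_kM^{1-\eps_k}$. This is one of the forms of the arithmetic Kakeya conjecture in \cite{GR}.

\end{document}
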